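\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\G}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The extremes of causal relationship: rigidity near de Sitter spacetime, non-density of stability and impossibility of classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

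\begin{abstract}
\noindent Two spacetimes are \emph{isocausal}, or have the same \emph{causal structure}, if each admits a diffeomorphism onto the other which sends future cones into future cones. We study how much information this structure keeps, and prove the following. (i) Two small vacuum perturbations of four-dimensional de Sitter spacetime are isocausal only if they are isometric. (ii) For every closed manifold $S$ of dimension at least two, there is a $C^0$-open set of globally hyperbolic metrics on $\R\times S$ on which isocausality is conformal equivalence. Hence stable causal structures are not dense, although de Sitter spacetime is a limit of stable ones. (iii) At the opposite extreme, all complete metric products over a given manifold are isocausal, and so are all Kerr--Newman exteriors. (iv) For $n\geq4$, every analytic preorder is realized by causal mappings between stable, globally hyperbolic metrics on $\R^n$. Thus isocausality is a complete analytic equivalence relation, and no Borel criterion decides it.
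\end{abstract}

\section{Introduction}

The light cones of two spacetimes can be compared in two ways. Asking for a diffeomorphism which matches them exactly leads to conformal equivalence. Asking only that each future cone be sent \emph{into} a future cone leads to the \emph{causal mappings} of Garc\'{\i}a-Parrado and Senovilla \cite{CAUSAL,REVIEW}. Spacetimes related by such mappings in both directions are called \emph{isocausal}, and the equivalence classes are the \emph{causal structures}. The notion was designed to discard the details of the conformal class while keeping its global features.

Garc\'{\i}a-Parrado and S\'anchez \cite{GS} tested this idea against perturbations. They proved that the causal structures of Minkowski spacetime and of the Einstein static universe are stable, and that the one of de Sitter spacetime is not. They also found obstructions to isocausality and began the classification of some families. Their perturbations of de Sitter spacetime change the warping function, do not solve the vacuum equations, and are detected by a single number, the total conformal time. Later work has dealt mainly with the causal boundary \cite{FHS1,FHS2}; see also the survey \cite{MS}. To our knowledge, three basic questions have remained open:
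\begin{itemize}
\item[(A)] Is instability exceptional? That is, are the metrics with stable causal structure dense among the globally hyperbolic ones?
\item[(B)] How much of a solution of Einstein's equations is retained by its causal structure?
\item[(C)] Can causal structures be classified, at least in the stable, globally hyperbolic case?
\end{itemize}
We answer (A) in the negative in dimensions $n\geq3$, and (C) in the negative for $n\geq 4$. For (B), we find that the causal structure retains the whole metric near de Sitter spacetime, whereas it retains none of the parameters of a Kerr--Newman exterior.

\smallskip
\noindent The plan is the following. Section \ref{s2} fixes the notation and characterizes stability. We call a spacetime \emph{causally rigid} if all its causal mappings to itself are conformal. Such a spacetime is isocausal only to its conformal copies.

Section \ref{s3} contains our main result, theorem \ref{trigid}. It gives causal rigidity for all sufficiently thin slabs with compact slices, and for all spacetimes without null lines whose cones are close to those of de Sitter spacetime. No symmetry, curvature bound or regularity at infinity is assumed, and so the result applies to open sets of metrics (corollary \ref{cdense}). It is a Lorentzian relative of the classical fact that a non-expanding surjection of a compact metric space is an isometry \cite{FH}. Causal mappings need not be equicontinuous, however. We use Ellis' enveloping semigroup \cite{ELLIS} to extract a retraction from the iterates of a causal mapping, and then prove that an order-preserving retraction which moves points little cannot move them at all.

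In section \ref{s4} this is combined with theorems of Friedrich and Galloway to show that the causal structure is a complete invariant of small vacuum perturbations of de Sitter spacetime (theorem \ref{tvac}). We then construct arbitrarily small perturbations, not solving the vacuum equations, whose causal structure is stable (theorem \ref{tboth}). The recent rigidity theorem in \cite{SSW} has a different content: it recognizes de Sitter spacetime, among conformally stationary ones, by the refocusing of its light rays.

Section \ref{s5} uses steep temporal functions \cite{MUS,BS} to identify the greatest globally hyperbolic causal structure with a given Cauchy hypersurface. As a consequence, all Kerr--Newman exteriors are isocausal (corollary \ref{ckerr}). The non-rotating ones were compared in \cite[example 10]{CAUSAL}.

In section \ref{s6} we realize every analytic preorder by means of nested black holes (theorem \ref{tcomplete}), using the normal form of Louveau and Rosendal \cite{LR}. The closest earlier result is that of Panagiotopoulos, Sparling and Christodoulou \cite{PSC}, who excluded complete real-valued Borel invariants for \emph{isometry} of spacetimes. We show that isocausality has the largest complexity which an analytic equivalence relation can have.

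\section{Preliminaries on causal relationship}\label{s2}

\subsection{Notation}

Manifolds are connected, metrics and diffeomorphisms are $C^\infty$, and a spacetime $(V,\G)$ is a time-oriented Lorentzian manifold of dimension $n$ and signature $(+,-,\dots,-)$. Isometries and conformal maps preserve the time-orientation. A \emph{null line} is an inextendible achronal lightlike geodesic.

A diffeomorphism $\Phi:V_1\to V_2$ is a \emph{causal mapping} if $\Phi_*$ preserves future-directed causal vectors. When one exists we write $V_1\prec V_2$, or $\G_1\prec\G_2$, and $V_1\sim V_2$ means $V_1\prec V_2\prec V_1$. A causal mapping sends timelike vectors to timelike ones, and it is conformal if and only if it sends all lightlike vectors to lightlike ones \cite{CAUSAL}. A causal mapping of $V$ to itself is a \emph{causal symmetry} \cite{SYM}. We call it \emph{strict} if the image of every causal vector is timelike.

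For two metrics on one manifold, $\G\prec_{id}\G'$ means that the identity is a causal mapping, and $\G<\G'$ means that, in addition, the causal vectors of $\G$ are timelike for $\G'$. The intervals $\{\G:\G_-<\G<\G_+\}$ are open in the Whitney $C^0$ topology.

\subsection{Stability and rigidity}

\begin{definition}
The causal structure of $(V,\G)$ is \emph{$C^r$-stable} if all the metrics in some Whitney $C^r$ neighbourhood of $\G$ are isocausal to $\G$. The spacetime is \emph{causally rigid} if all its causal symmetries are conformal.
\end{definition}

\begin{proposition}\label{pstable}
For any $0\leq r\leq\infty$ the following are equivalent: {\rm(i)} the causal structure of $\G$ is $C^r$-stable; {\rm(ii)} there is $\G'>\G$ with $\G'\prec\G$; {\rm(iii)} $\G$ has a strict causal symmetry.
\end{proposition}

\begin{proof}
If $\omega$ is a timelike 1-form, every Whitney neighbourhood of $\G$ contains a metric $\G'=\G+f\omega\otimes\omega$ with $f>0$. So (i) implies (ii). A causal mapping from $\G'>\G$ to $\G$ is a strict causal symmetry of $\G$. Finally, if $\Phi$ is strict then $\Phi_*\G<\G<\Phi^*\G$, and every metric in this interval is isocausal to $\G$.
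\end{proof}

Accordingly, we omit $r$ from now on.

\begin{proposition}\label{prigid}
If $V$ is causally rigid, then its causal structure is unstable, and any spacetime isocausal to $V$ is conformal to $V$.
\end{proposition}

\begin{proof}
A conformal map is not strict. If $\Phi:V\to V'$ and $\Phi'\!:V'\to V$ are causal mappings, then $\Phi'\circ\Phi$ is conformal. As $\Phi'$ preserves timelike vectors, $\Phi$ cannot make a lightlike vector timelike. So $\Phi$ is conformal.
\end{proof}

\section{Open sets of causally rigid spacetimes}\label{s3}

\subsection{Pinched slabs}

Let $(S,\h)$ be a closed Riemannian manifold of dimension $n-1$, with distance $d$. Put
\[
V=\,]0,L[\,\times S,\qquad \bar V=[0,L]\times S,\qquad S_t=\{t\}\times S .
\]
For $0<\eps<1$, a metric $\G$ on $V$ is called \emph{$\eps$-pinched} if
\[
(1-\eps)^2dt^2-\h\ \prec_{id}\ \G\ \prec_{id}\ (1+\eps)^2dt^2-\h .
\]
Such a metric is globally hyperbolic, with Cauchy hypersurfaces $S_t$. Its conformal class need not extend to $\bar V$. De Sitter spacetime is the metric $(dt^2-\h)/\sin^2t$, with $L=\pi$ and $(S,\h)$ the unit sphere $\SSS^{n-1}$.

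\begin{theorem}\label{trigid}
For each $n\geq3$ there is $\eps>0$ such that an $\eps$-pinched metric $\G$ is causally rigid in either of the following cases:
\begin{enumerate}
\item $L\leq L_0$, where $L_0>0$ depends only on $(S,\h)$;
\item $(S,\h)=\SSS^{n-1}$, $L=\pi$, and $\G$ has no null line.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cdense}
Let $S$ be a closed manifold of dimension at least two. There is a non-empty Whitney $C^0$-open set of globally hyperbolic metrics on $\R\times S$, each of which is isocausal only to the spacetimes conformal to it. In particular, stable causal structures are not dense among the globally hyperbolic metrics in any Whitney $C^r$ topology.
\end{corollary}

\begin{proof}
Identify $\R$ with $]0,L_0[$, take the open interval between the two bounding metrics, and apply proposition \ref{prigid}.
\end{proof}

The next three subsections prove the theorem.

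\subsection{The retraction associated to a causal symmetry}

Fix an $\eps$-pinched metric and a causal symmetry $\Phi$. For $c>0$ consider on $\R\times S$ the closed order
\[
(t,x)\leq_c(t',x')\iff d(x,x')\leq c\,(t'-t).
\]
Let $\sqsubseteq$ be the closure in $\bar V\times\bar V$ of the causal relation $\leq$ of $\G$. By global hyperbolicity, $\sqsubseteq$ agrees with $\leq$ on $V$. By pinching,
\begin{equation}\label{esand}
p\leq_{1-\eps}q\ \Longrightarrow\ p\sqsubseteq q\ \Longrightarrow\ p\leq_{1+\eps}q,\qquad p,q\in\bar V .
\end{equation}
Our first lemma is an elementary version of the extension results for spacelike boundaries in \cite{HARRIS}.

\begin{lemma}\label{lext}
$\Phi$ extends to a continuous map $\bar V\to\bar V$ which preserves $\sqsubseteq$ and maps each of $S_0$, $S_L$ onto itself.
\end{lemma}

\begin{proof}
The curve $t\mapsto\Phi(t,x)$ is increasing for $\leq_{1+\eps}$, so it converges in $\bar V$ as $t\to L$. The limit is not in $V$, because $\Phi$ is a homeomorphism of $V$. Hence it lies in $S_L$; call it $\Phi(L,x)$. For $0<t<L$, the set
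\[
\{(t',x')\in\bar V: d(x,x')<(1-\eps)(t'-t)\}
\]
is a neighbourhood of $(L,x)$. Its image lies in $\{q\in\bar V:\Phi(t,x)\leq_{1+\eps}q\}$, whose diameter tends to zero as $t\to L$. This proves continuity at $S_L$, and $S_0$ is treated dually. The extension has compact and dense image, so it is onto. It preserves $\sqsubseteq$ by continuity.
\end{proof}

Let $E$ be the closure of $\{\Phi^k:k\geq1\}$ in the compact space of all maps $\bar V\to\bar V$, with the topology of pointwise convergence. The operation $f\mapsto f\circ f'$ is continuous for every $f'$, and so is $f\mapsto\Phi^k\circ f$. Hence $E$ is a semigroup. The Ellis--Numakura lemma \cite{ELLIS} states that a non-empty compact Hausdorff semigroup with continuous right translations contains an idempotent. Fix $\Psi\in E$ with
\[
\Psi\circ\Psi=\Psi .
\]
This retraction may be discontinuous. Nevertheless, it satisfies every closed condition which holds for all the $\Phi^k$. In particular, it preserves $\sqsubseteq$ and maps each of $S_0$, $S_L$ into itself.

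\begin{lemma}\label{lret}
\begin{enumerate}
\item If $\Psi$ is the identity, then $\Phi$ is conformal.
\item Let $F\subset\bar V$ be a finite set such that each $q\in S_L$ satisfies $p\sqsubseteq q$ for some $p\in F$. Then for each $q\in S_L$ there is $p\in F$ with $\Psi(p)\sqsubseteq q$ and $\Psi(p)\sqsubseteq\Psi(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\Phi$ is not conformal, it makes some lightlike vector timelike. So it also sends some spacelike vector to a future-directed timelike one. By strong causality, the endpoints $p,q$ of a short geodesic in that direction satisfy $p\not\leq q$, while $\Phi(p)\leq\Phi(q)$. Then $\Phi^k(p)\leq\Phi^k(q)$ for all $k\geq1$. Thus $\Psi(p)\sqsubseteq\Psi(q)$, and $\Psi$ is not the identity.

(ii) Fix $q$. The condition ``$f(p)\sqsubseteq q$ for some $p\in F$'' is closed in $f$, because $F$ is finite. Every $\Phi^k$ satisfies it, because $\Phi^k(S_L)=S_L$. So $\Psi(p)\sqsubseteq q$ for some $p\in F$. Applying $\Psi$ gives the second relation.
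\end{proof}

\subsection{Non-existence of small retractions}

The \emph{displacement} of a map $\Psi$ is the supremum of the distances from $p$ to $\Psi(p)$, for the distance $|t-t'|+d(x,x')$. The following lemma is the only place where $n\geq3$ is needed.

\begin{lemma}\label{lsmall}
For each $n\geq3$ there is $\eps_0>0$, and for each $(S,\h)$ there is $\delta>0$, with the following property. Let $\Psi:\R\times S\to\R\times S$ be an idempotent map with displacement at most $\delta$ such that
\begin{equation}\label{emono}
p\leq_{1-\eps_0}q\ \Longrightarrow\ \Psi(p)\leq_{1+\eps_0}\Psi(q).
\end{equation}
Then $\Psi$ is the identity.
\end{lemma}

\begin{proof}
We show that a point which moves forces a whole cone of points to move. This cone will be too wide to miss the image of $\Psi$, which consists of fixed points.

\smallskip
\noindent\emph{Constants.} On $\R\times\R^{n-1}$ use the norm $\|(t,x)\|=|t|+|x|$. For a unit vector $e_0\in\R^{n-1}$, let $C$ be the set of unit vectors $e$ with $|e-e_0|\leq1/24$, and put
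\[
\Gamma=\{s_1(1,e_1)+s_2(1,e_2):\ s_1,s_2\geq0,\ e_1,e_2\in C\}.
\]
As $n-1\geq2$, the midpoints of the chords of $C$ include all the vectors $\lambda e$ with $e$ a unit vector close to $e_0$ and $\lambda<1$ close to $1$. So the cone $\Gamma$ has non-empty interior. Choose $R=R(n)$ such that $\Gamma\cap\{t\leq R\}$ contains a closed ball of radius $4$, and put
\[
\eps_0=\frac1{20R+100},\qquad a=1-2\eps_0 .
\]
Choose $\delta$ so small that normal coordinates exist on every ball of radius $(R+2)\delta$ in $S$, and that $d$ and the coordinate distance differ there by a factor at most $1+\eps_0$.

\smallskip
\noindent\emph{Normalization.} Suppose that the displacement $D$ is positive, and choose a point which is moved at least $D/2$. Take it as the origin of $t$ and of normal coordinates on $S$, and divide times and lengths by $D$. For $q=(t,x)$ with $|x|\leq R$, write $\Psi(q)=q+Y(q)$, where $Y=(Y^0,Y')$. Then $\|Y\|\leq2$ and $\|Y(0)\|\geq1/2$. Reversing time if necessary, we may assume $Y^0(0)\geq0$. For unit vectors $e$ define
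\[
u(q,e)=Y^0(q)-Y'(q)\cdot e .
\]
There is $e_0$ with $u(0,e_0)=\|Y(0)\|\geq1/2$, and we use this vector to define $C$. Moreover,
\begin{equation}\label{eturn}
|u(q,e)-u(q,\tilde e)|\leq2|e-\tilde e| .
\end{equation}

\smallskip
\noindent\emph{Propagation.} Let $\tilde q=q+s(1,ae)$ with $s\geq0$, both points lying in $\{|x|\leq R\}$. Since $(1+\eps_0)a\leq1-\eps_0$, we have $q\leq_{1-\eps_0}\tilde q$. By \eqref{emono}, the vector $(\Delta^0,\Delta')=\Psi(\tilde q)-\Psi(q)$ satisfies
\[
|\Delta'|\leq(1+\eps_0)^2\Delta^0\leq(1+3\eps_0)\Delta^0,\qquad 0\leq\Delta^0\leq s+4 .
\]
On the other hand, $\Delta^0-\Delta'\cdot e=2\eps_0s+u(\tilde q,e)-u(q,e)$. Therefore
\begin{equation}\label{eprop}
u(\tilde q,e)\geq u(q,e)-\eps_0(5s+12).
\end{equation}
Now let $q=s_1(1,ae_1)+s_2(1,ae_2)$, with $e_i\in C$, $s_i\geq0$ and $s_1+s_2\leq R$. Using \eqref{eturn} and \eqref{eprop} twice each,
\[
u(q,e_2)\geq\frac12-\frac2{24}-\frac4{24}-\eps_0(5R+24)>0 .
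\]
So none of these points is fixed. They form the image of $\Gamma\cap\{t\leq R\}$ under $(t,x)\mapsto(t,ax)$, which contains a closed ball of radius $2$. If $q_0$ is its centre, then $\Psi(q_0)$ lies in this ball and is fixed, a contradiction.
\end{proof}

\subsection{Proof of theorem \ref{trigid}}

Let $\eps\leq\eps_0$, let $\Phi$ be a causal symmetry, and let $\Psi$ be its retraction. Extend $\Psi$ to $\R\times S$ so that it commutes with the reflections in $S_0$ and $S_L$. This is possible because $\Psi$ maps each of these slices into itself. The extension is idempotent and has the same displacement.

It also satisfies \eqref{emono}. Indeed, this holds on $\bar V$ by \eqref{esand}, and on each reflected copy of $\bar V$ because reflections reverse both orders. In general, cut the straight segment from $p$ to $q$ at the slices $t\in L\Z$ and use the transitivity of $\leq_{1+\eps_0}$. By lemmas \ref{lsmall} and \ref{lret}(i), it remains to prove that the displacement of $\Psi$ on $\bar V$ is at most $\delta$.

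\smallskip
\noindent\emph{Case (i).} Apply lemma \ref{lret}(ii) to a sufficiently dense finite set $F\subset S_0$. By \eqref{esand}, the points of $S_L$ are moved at most $2(1+\eps)L$. As $\Psi(t,x)\sqsubseteq\Psi(L,x)$, an arbitrary point is moved at most $3(1+\eps)L$ in space, and at most $L$ in time. So $L_0=\delta/7$ suffices.

\smallskip
\noindent\emph{Case (ii).} First, there are $0<t_1<t_2<\pi$ such that
\begin{equation}\label{egw}
p\ll q\qquad\mbox{for all }p\in S_{t_1},\ q\in S_{t_2}.
\end{equation}
This is the argument of Gao and Wald \cite{GW}. If \eqref{egw} always failed, for each $j$ there would be $p_j\in S_{1/j}$ such that $I^+(p_j)$ meets the connected slice $S_{\pi-1/j}$ without containing it. Then $\partial I^+(p_j)$ meets the slice, so an achronal lightlike geodesic joins $p_j$ to it. The directions of these geodesics at $S_{\pi/2}$ have a limit point. As $\ll$ is open, the corresponding inextendible geodesic is a null line, against the hypothesis.

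Let $O$ be the set of points $p\in V$ such that $I^-(p)$ contains $]0,s[\,\times S$ for some $s>0$. By \eqref{egw}, $S_{t_2}\subset O$. By lemma \ref{lext}, $\Phi([s,\pi]\times S)$ is compact and disjoint from $S_0$. Thus $\Phi(]0,s[\,\times S)$ contains some $]0,s'[\,\times S$, and so $\Phi(O)\subset O$. A point $p\in O$ receives signals from the antipode of its spatial position, which requires $(1+\eps)t(p)\geq\pi$. Equivalently,
\begin{equation}\label{elayer}
(1+\eps)(\pi-t(p))\leq\pi\eps .
\end{equation}
Consequently \eqref{elayer} holds on $\Psi(S_{t_2})$. Lemma \ref{lret}(ii), with $F\subset S_{t_2}$, now shows that $\Psi$ moves the points of $S_\pi$ at most $2\pi\eps$. Dually, the same holds on $S_0$.

Finally, let $\Psi(t,x)=(t',x')$ and $r=d(x,x')$. On the sphere there is a point $y$ with $d(x,y)\leq(1-\eps)t$ and $d(x',y)=\min\{\pi,r+(1-\eps)t\}$. From $(0,y)\sqsubseteq(t,x)$ we obtain $d(x',y)\leq(1+\eps)t'+2\pi\eps$. This inequality and its dual give
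\[
\min\{r,\pi-t\}\leq t'-t+4\pi\eps,\qquad \min\{r,t\}\leq t-t'+4\pi\eps .
\]
So $|t-t'|\leq4\pi\eps$. As $r\leq\pi$, the two minima add up to at least $r$, whence $r\leq8\pi\eps$. The theorem follows with $\eps=\min\{\eps_0,\delta(\SSS^{n-1})/(12\pi)\}$. \qed

\section{Causal structures near de Sitter spacetime}\label{s4}

\subsection{Solutions of Einstein's equations}

A complete lightlike geodesic which satisfies the null energy condition and the generic condition has conjugate points, and so it is not achronal \cite[propositions 4.4.5 and 4.5.12]{HE}. Thus, theorem \ref{trigid}(ii) covers all null complete, $\eps$-pinched perturbations of de Sitter spacetime which obey these two conditions. In vacuum no genericity is needed, and the conformal factor is also determined.

\begin{theorem}\label{tvac}
Consider the four-dimensional vacuum equations with a fixed $\Lambda>0$. The de Sitter initial data on $\SSS^3$ have a neighbourhood $\mathcal U$ among the smooth vacuum data, in a Sobolev norm of sufficiently high order, such that the maximal globally hyperbolic developments of two elements of $\mathcal U$ are isocausal if and only if they are isometric.

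Moreover, if such a development $V$ is not de Sitter spacetime, then it is causally rigid, and every solution with the same $\Lambda$ which is isocausal to $V$ is isometric to $V$.
\end{theorem}

\begin{proof}
We use two known results. By Friedrich's stability theorem \cite{FRIEDRICH}, data close to the de Sitter data develop into an asymptotically simple (in particular, null complete) spacetime with spacelike past and future infinity. As the data approach the de Sitter data, the rescaled metric tends uniformly to that of the Einstein cylinder, and the two infinities tend in $C^1$ to the slices $t=0,\pi$. After straightening these hypersurfaces, $V$ is $\eps$-pinched if $\mathcal U$ is small. By Galloway's theorem \cite{GALLOWAY,GSOL}, a four-dimensional asymptotically simple vacuum spacetime with $\Lambda>0$ which contains a null line is isometric to de Sitter spacetime.

Hence, if $(V,\G)$ is not de Sitter spacetime, it is causally rigid by theorem \ref{trigid}(ii). By proposition \ref{prigid}, a solution isocausal to it is isometric to $(V,\Omega^{-2}\G)$ for some function $\Omega>0$. We finish with a standard argument \cite{KR}. Both Ricci tensors vanish on lightlike vectors $k$, so the formula for a conformal change gives $\mathrm{Hess}\,\Omega(k,k)=0$. Thus $\Omega$ is affine and positive on each complete lightlike geodesic, and therefore constant on it. So $\Omega$ is constant on $V$, and $\Omega=1$ because the cosmological constants agree.

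This proves the second assertion. The first one follows, since it is trivial when both developments are de Sitter spacetime.
\end{proof}

By contrast, all the metrics whose cones are uniformly close to those of Minkowski spacetime share one causal structure \cite[theorem 2.2]{GS}.

\subsection{Stable perturbations}

One might now expect every metric close to the de Sitter one to be unstable. This is false.

\begin{theorem}\label{tboth}
For $n\geq3$, every Whitney $C^\infty$ neighbourhood of the de Sitter metric contains a non-empty open set of causally rigid metrics, and also a non-empty open set of metrics with stable causal structure.
\end{theorem}

\begin{proof}
We may work with $\G_0=dt^2-\h$ on $]0,\pi[\,\times\SSS^{n-1}$. Below, $\chi(t)\not\equiv 0$ has values in $[0,1]$ and compact support in $]0,\pi[$. So all our perturbations tend to $\G_0$ in the Whitney $C^\infty$ topology as $s\to0$.

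For $0<s<\eps$, choose a function $c(t)$ with $1-\eps<c<1+s\chi$ and $\int_0^\pi c>\pi$. The open interval between $c^2dt^2-\h$ and $(1+\eps)^2dt^2-\h$ contains $(1+s\chi)^2dt^2-\h$. All its metrics satisfy \eqref{egw}, so they have no null lines and are causally rigid.

For the second assertion we perturb a boost into a strict causal symmetry. Let $z$ be a Cartesian coordinate restricted to the sphere, so that $\mathrm{Hess}\,z=-z\h$ and $|\nabla z|^2=1-z^2$. The field
\[
X=z\sin t\,\partial_t-\cos t\,\nabla z
\]
satisfies $\Lie_X\G_0=2\sigma\G_0$, with $\sigma=z\cos t$. Put
\[
\PP=2\sin t\,dt\,dz,\qquad
Y=\tfrac12\left(\tfrac32-z^2\right)\sin t\cos t\,\partial_t+\tfrac12z\sin^2t\,\nabla z .
\]
A direct computation gives
\begin{align*}
\Lie_X\PP-2\sigma\PP&=2\sin^2t\,\left(dz^2+(1-z^2)dt^2\right)+4z\sin t\cos t\,dt\,dz,\\
\Lie_Y\G_0&=\left(\tfrac32-z^2\right)\cos2t\,dt^2-4z\sin t\cos t\,dt\,dz-\sin^2t\,(dz^2-z^2\h).
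\end{align*}
On a $\G_0$-lightlike vector $k$ with $dt(k)=1$, the sum of these two tensors equals
\[
\sin^2t\;dz(k)^2+\tfrac12\sin^2t+\left(\tfrac32-z^2\right)\cos^2t\ \geq\ \tfrac12 .
\]
Take $\chi=1$ on $[\eta,\pi-\eta]$, with $|\chi'|\leq2/\eta$. Replacing $\PP$ by $\chi\PP$ changes the sum by
\[
(\chi-1)(\Lie_X\PP-2\sigma\PP)+\chi'z\sin t\,\PP=O(\eta).
\]
Fix $\eta$ so small that the new sum $\mathbf B$ satisfies $\mathbf B(k,k)\geq1/4$. For $\G_s=\G_0+s\chi\PP$ we have
\[
\Lie_{X+sY}\G_s-2\sigma\G_s=s\mathbf B+O(s^2),
\]
uniformly on the compact slab. Hence, for small $s>0$, the tensor $\Lie_{X+sY}\G_s$ is positive on all $\G_s$-lightlike vectors.

The field $X+sY$ is tangent to $S_0$ and $S_\pi$, so its flow $\varphi_\lambda$ is complete on $V$. For a causal vector $k$, the function $\lambda\mapsto\varphi_\lambda^*\G_s(k,k)$ has positive derivative at each of its zeros. It is therefore positive for $\lambda>0$, and $\varphi_1$ is a strict causal symmetry. By proposition \ref{pstable} the causal structure of $\G_s$ is stable, which is an open condition.
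\end{proof}

\begin{remark}
This construction shows that the hypotheses above are needed.
\begin{enumerate}
\item The metrics $\G_s$ show that the absence of null lines cannot be dropped from theorem \ref{trigid}(ii).
\item The same formulas work on $]0,2\pi[\,\times\SSS^{n-1}$. There, $\G_0/\sin^2(t/2)$ is null complete and has $\mathrm{Ric}(k,k)=\frac34(n-2)>0$. Both properties survive small perturbations of compact support. So the energy conditions do not give rigidity without closeness to de Sitter spacetime.
\item The formulas also work for $n=2$, with $S=\R/2\pi j\Z$ and $z=\cos\theta$, for any positive integer $j$. After rescaling, these slabs are arbitrarily thin. So theorem \ref{trigid}(i) fails in dimension two.
\end{enumerate}
\end{remark}

\section{The greatest globally hyperbolic causal structure}\label{s5}

We turn to the opposite behaviour. For a metric on $\R\times S$, say that $\partial_t$ is \emph{locally uniformly timelike} if for each compact $K\subset S$ there is $c>0$ such that $\partial_t+v$ is future-directed timelike on $\R\times K$ for all $v\in TS$ with $|v|\leq c$. The auxiliary norm is irrelevant.

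\begin{theorem}\label{ttop}
Let $(V,\G)$ be globally hyperbolic, and write $V=\R\times S$, with $S$ a Cauchy hypersurface and $\partial_t$ future-directed timelike.
\begin{enumerate}
\item For every Riemannian metric $\h$ on $S$ there is a causal mapping from $\G$ to $dt^2-\h$ of the form $(t,x)\mapsto(\tau(t,x),x)$. Thus, all the products $dt^2-\h$ with $\h$ complete belong to one causal structure, which is the greatest globally hyperbolic one with Cauchy hypersurface $S$.
\item $V$ has this causal structure if and only if $\partial_t$ is locally uniformly timelike for some diffeomorphism $V\cong\R\times S$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By the stability of global hyperbolicity \cite{BM}, there is a globally hyperbolic $\G'>\G$. Rescale it so that $\G'(v,v)\geq(dt^2+\h)(v,v)$ for all $\G$-causal $v$. By \cite[theorem 1.2]{MUS}, $\G'$ has a temporal function $\tau$ with $\G'(\nabla\tau,\nabla\tau)\geq1$. The reversed Cauchy--Schwarz inequality gives
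\[
d\tau(v)\geq\sqrt{dt(v)^2+\h(v,v)}
\]
for all future-directed $\G$-causal $v$. In particular $\partial_t\tau\geq1$, so $(\tau,x)$ is a diffeomorphism, and it is a causal mapping.

(ii) If $\partial_t$ is locally uniformly timelike, then $dt^2-\h\prec_{id}\G$ for a sufficiently large complete $\h$, and (i) gives the reverse relation. Conversely, a causal mapping from a product to $V$ is a diffeomorphism with the required property.
\end{proof}

No condition is imposed at spatial infinity or near a horizon, and the observers $\partial_t$ need not be stationary. This allows us to deal with ergoregions.

\begin{corollary}\label{ckerr}
All the Kerr--Newman exteriors $\{r>r_+\}$, with $m>0$ and $a^2+e^2\leq m^2$, are isocausal to the Schwarzschild exterior.
\end{corollary}

\begin{proof}
Use Boyer--Lindquist coordinates, with $\Delta=r^2-2mr+a^2+e^2$. The function $t$ is temporal, and causal curves satisfy $|dr/dt|\leq\Delta/r^2$. So its levels, which are diffeomorphic to $\R\times\SSS^2$, are Cauchy hypersurfaces.

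The field $\partial_t+a(r^2+a^2)^{-1}\partial_\phi$ is timelike on the whole exterior, and $\partial_t$ is timelike for $r>2m$. By convexity there is a timelike field $\partial_t+\omega(r)\partial_\phi$ with $\omega=0$ for $r\geq3m$. Put
\[
X=\partial_t+\omega(r)\partial_\phi+\chi(t)f(r)\partial_r .
\]
Here $|\chi|\leq1$, and $\chi(t)$ is the sign of $t$ for $|t|\geq1$. The function $f$ is positive for $r<4m$, zero for $r\geq4m$, non-increasing for $r\geq3m$, and so small that $X$ is timelike. As $dt(X)=1$, the field $X$ is complete.

The orbits through a compact subset of $\{t=0\}$ remain in a compact range of $r$, where $X$ is uniformly timelike. For large $|t|$ they all lie in $r\geq3m$. There the flow fixes the angles and does not expand radial distances as $|t|$ grows. Thus the differential of the flow is bounded along these orbits. So $X$ is locally uniformly timelike in the coordinates defined by its flow, and theorem \ref{ttop} applies.
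\end{proof}

\section{Causal structures cannot be classified}\label{s6}

\subsection{Statement}

We use the language of descriptive set theory as in \cite{LR}. A relation on a Polish space is \emph{analytic} if it is a projection of a Borel set. An analytic equivalence relation is \emph{complete} if every other one is its inverse image under a Borel map. In this section the set of time-oriented Lorentzian metrics on $\R^n$ is regarded as a Polish space, with $C^\infty$ convergence on compact sets. The relations $\prec$ and $\sim$ are analytic by their definition. Stability keeps its previous meaning.

\begin{theorem}\label{tcomplete}
Let $n\geq4$ and let $\mathcal R$ be an analytic preorder on $\{0,1\}^\N$. There is a continuous family $\{\G_\xi:\xi\in\{0,1\}^\N\}$ of globally hyperbolic metrics on $\R^n$, all with stable causal structure, such that
\[
\xi\,\mathcal R\,\zeta\iff\G_\xi\prec\G_\zeta .
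\]
\end{theorem}

\begin{corollary}
For $n\geq4$, isocausality on $\R^n$ is a complete analytic equivalence relation. Even for stable, globally hyperbolic metrics, it is not Borel, and it has no complete Borel invariant with values in a Polish space modulo a Borel action of a Polish group.
\end{corollary}

\begin{proof}
Apply the theorem to equivalence relations. Some analytic equivalence relations are not Borel, and eventual equality of real sequences is not Borel reducible to the orbit relation of any Polish group action \cite{KL}.
\end{proof}

This excludes, for example, a Borel classification by sequences of numbers, or by countable groups or graphs up to isomorphism. The next three subsections prove the theorem.

\subsection{A tree of regions}

Put $N=n-1\geq3$. A \emph{node} of length $k\geq 0$ is a pair $\nu=(u,s)\in\{0,1\}^k\times\Z^k$. For $\alpha\in\Z^\N$ put $\nu+\alpha=(u,s+\alpha|_k)$. Fix an injection $c$ from the non-empty binary words into the positive integers.

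\begin{lemma}\label{ltree}
There are connected open sets $U_\nu\subset\R^N$, with $U_\emptyset=\R^N$, such that:
\begin{enumerate}
\item The boundaries $\partial U_\nu$, $\nu\neq\emptyset$, form a locally finite family of disjoint, connected, properly embedded hypersurfaces.
\item $\overline{U_{\nu'}}\subset U_\nu$ if $\nu'$ properly extends $\nu$, and the closures are disjoint if neither node extends the other.
\item The first Betti number of $U_{(u,s)}$ is $c(u)$.
\item For each $\alpha\in\Z^\N$ there is a diffeomorphism $\varphi_\alpha$ of $\R^N$ with $\varphi_\alpha(U_\nu)=U_{\nu+\alpha}$ for all $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=\{x_N\geq0\}$. Let $A_j$ be the open set obtained by attaching $j$ one-handles to $\{x_N>1\}$, with smooth boundary contained in $\{0<x_N\leq1\}$. Its first Betti number is $j$, and its boundary is connected because $N\geq3$. Choose a diffeomorphism $\vartheta:\R\to\,]0,1[$. For $i\in\{0,1\}$ and $l\in\Z$ define
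\[
e_{i,l}(x)=\left(2l+i+\vartheta(x_1),\,x_2,\dots,x_{N-1},\,x_N+3+x_1^2\right).
\]
These are proper embeddings of $H$ into $\{x_N\geq3\}$, with disjoint and locally finite images. For $\nu=(u,s)$ of length $k\geq1$ put
\[
e_\nu=e_{u_0,s_0}\circ\dots\circ e_{u_{k-1},s_{k-1}},\qquad U_\nu=e_\nu(A_{c(u)}).
\]
The sets $e_\nu(H)$ with $\nu$ of length $k$ form a locally finite family, and their union $H_k$ lies in $\{x_N\geq3k\}$. This gives (i)--(iii).

For $j\in\Z$, let $\sigma_j$ be the shear which adds $2j\chi(x_N)$ to $x_1$, where $\chi=0$ for $x_N\leq2$ and $\chi=1$ for $x_N\geq3$. It preserves all the sets $A_{c(u)}$, and $\sigma_j\circ e_{i,l}=e_{i,l+j}$. Let $\psi_0=\sigma_{\alpha_0}$. For $k\geq1$, let $\psi_k$ equal $e_\nu\circ\sigma_{\alpha_k}\circ e_\nu^{-1}$ on each component $e_\nu(H)$ of $H_k$, and the identity elsewhere. The diffeomorphism $\psi_k$ permutes the $U_\nu$ by adding $\alpha_k$ to the entry $s_k$, when this entry exists.

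Each open set $\R^N\setminus H_k$ is invariant under all the $\psi_j$, and is fixed pointwise by those with $j\geq k$. These sets exhaust $\R^N$. So $\varphi_\alpha=\psi_0\circ\psi_1\circ\cdots$ is a well-defined diffeomorphism, and it satisfies (iv).
\end{proof}

\subsection{Nested black holes}

Choose disjoint, locally finite, closed collars $[-2,2]\times\partial U_\nu$, with coordinates $(r,y)$ and with $U_\nu$ on the side $r>0$. Choose a complete Riemannian metric $\h$ on $\R^N$ which is a product $dr^2+\h_\nu$ on each collar. This is possible: for thin collars and large $\h_\nu$ these products dominate the Euclidean metric, and they can be glued to it by a partition of unity.

Fix a smooth function $b:\R\to[0,2]$ with
\[
b(0)=2,\qquad\{b>0\}=\,]-1,1[\,,\qquad\{b\geq1\}=[-\tfrac12,\tfrac12].
\]
Let $T$ be a \emph{tree}, that is, a non-empty set of nodes closed under initial segments. Let $W=b(r)\partial_r$ on the collars of the nodes of $T$, and $W=0$ elsewhere. On $\R\times\R^N$ consider the acoustic metric \cite{UNRUH} of this flow,
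\[
\G_T=dt^2-\h(dx-W\,dt,\;dx-W\,dt).
\]
Its future-directed causal vectors $(\dot t,\dot x)$ are those with $|\dot x-W\dot t|\leq\dot t$, where norms refer to $\h$. They satisfy $|\dot x|\leq3\dot t$, so $\G_T$ is globally hyperbolic. They also satisfy $\dot r\geq\dot t>0$ on $\R\times\partial U_\nu$ for $\nu\in T$. We first prove that $\G_T$ is the greatest metric with these one-way hypersurfaces.

\begin{lemma}\label{lmax}
Let $\G$ be a metric on $\R\times\R^N$ with $\G\prec_{id}dt^2-\h'$ for some complete $\h'$. Suppose that, for each non-empty $\nu\in T$, all its future-directed causal vectors on $\R\times\partial U_\nu$ have $\dot r>0$. Then $\G\prec\G_T$.
\end{lemma}

\begin{proof}
Theorem \ref{ttop}(i) gives a causal mapping from $dt^2-\h'$ to $dt^2-100\h$ which does not change $x$. Transporting $\G$ by it, we may assume that its causal vectors satisfy $|\dot x|\leq\dot t/10$. The identity is then causal into $\G_T$ outside the collars of $T$, and we modify it inside each of them.

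Put $\beta=b+\frac12$ and use the coordinates $(v,r,y)$, where $v=t-\int_0^r dr/\beta$. A future-directed $\G$-causal vector has $\dot v\geq\frac45\dot t$. We normalize it by $\dot v=1$, so that $|\dot r|,|\dot y|\leq1/8$. By hypothesis there is a continuous function $\mu(v,y)\in\,]0,1]$ such that $\dot r\geq\mu$ wherever $|r|\leq\mu$. A locally finite sum of small multiples of bump functions gives a smooth $\theta(v,y)>0$ with
\[
\theta\leq\mu/20,\qquad|\partial_v\theta|+|d_y\theta|\leq\mu/4 .
\]
On $\{|r|\leq2\theta\}$, the derivative of $r/\theta$ along our vector is
\begin{equation}\label{efast}
\frac{\dot r-(r/\theta)\dot\theta}{\theta}\geq\frac{\mu}{2\theta}\geq10 .
\end{equation}

Choose smooth odd functions $\kappa$ and $\rho_0$ as follows: $\kappa$ is non-decreasing, $\kappa(s)=s$ on $[0,1]$ and $\kappa(s)=3/2$ for $s\geq2$; while $0<\rho_0'\leq1$ and $\rho_0(r)=r-3/2$ near $r=2$. Put
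\[
\rho=\rho_0(r)+\kappa(r/\theta).
\]
Then $(v,r,y)\mapsto(v,\rho,y)$ is a diffeomorphism, equal to the identity near $r=\pm2$. By \eqref{efast}, $\dot\rho\geq-1/8$ everywhere. If $|\rho|<1$, then $|r|<\theta$ and $\dot\rho\geq10$.

The image of our vector has $t$-component $1+\dot\rho/\beta$, where $\beta$ and $b$ are now evaluated at $\rho$. So it is future-directed timelike for $\G_T$ provided that
\[
1+\frac{\dot\rho}{\beta}>\left|\frac{\dot\rho}{2\beta}-b\right|+\frac18 .
\]
For $|\rho|\geq1$ this holds because $b=0$, $\beta=1/2$ and $\dot\rho\geq-1/8$. For $|\rho|<1$ it holds because $\dot\rho/(2\beta)\geq2\geq b$.
\end{proof}

The metric $\G_T+\frac54dt^2>\G_T$ satisfies the hypotheses of the lemma, since its causal vectors obey $|\dot x-W\dot t|\leq\frac32\dot t$. By proposition \ref{pstable}, \emph{the causal structure of $\G_T$ is stable}.

Next we recover the tree from the \emph{future sets}, by which we mean the non-empty open sets $F$ with $I^+(F)\subset F$. Let $\Pi:\R\times\R^N\to\R^N$ be the projection onto $\{t=0\}$ along the complete timelike field $\partial_t+W$. Using the collar of $\nu$, put
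\[
B_\nu=U_\nu\cup\{r\geq-\tfrac12\},\qquad\hat U_\nu=U_\nu\cup\{r>-1\},
\]
with $B_\emptyset=\hat U_\emptyset=\R^N$. The sets $\hat U_\nu$ are diffeomorphic to the $U_\nu$, and are nested in the same way.

\begin{lemma}\label{lfuture}
If $F$ is a connected future set of $\G_T$, then $\Pi(F)=\hat U_\nu$ for some $\nu\in T$, and $F$ is homotopy equivalent to $U_\nu$.
\end{lemma}

\begin{proof}
For $\nu\in T$, let $C_\nu$ be the set of points of $B_\nu$ where $|W|<1$ and which lie in no smaller $B_{\nu'}$, $\nu'\in T$. It is open. It is also connected, because the hypersurfaces which bound it are connected and a path can be rerouted along their collars.

Given a point $p$, let $B_\nu$, $\nu\in T$, be the smallest set containing its spatial position. We claim that
\[
\Pi(I^+(p))=\hat U_\nu .
\]
Timelike curves cannot leave $\R\times B_\nu$, since $b(-1/2)=1$, and $\hat U_\nu$ is invariant under the flow of $W$. This gives one inclusion.

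For the other, $I^+(p)$ contains points over $C_\nu$, as one sees by following $\partial_t+W$. Since $\partial_t$ is timelike over $C_\nu$, any path in $C_\nu$ lifts to a timelike curve when it is traversed slowly. Hence, for each compact $K\subset C_\nu$, the set $I^+(p)$ contains some $[t_K,\infty[\,\times K$. Following $\partial_t+W$ across the collars, we obtain the same for every $C_{\nu'}$ with $\nu'\in T$ extending $\nu$. Each orbit of $W$ in $\hat U_\nu$ converges to a point of one of these open sets. This proves the claim.

Now $F$ is the union of the sets $I^+(p)$, $p\in F$. So $\Pi(F)$ is a connected union of sets $\hat U_\nu$. These are pairwise nested or disjoint, and each lies in only finitely many others. Thus $\Pi(F)$ is one of them. Finally, $F$ is open and meets each orbit of $\partial_t+W$ in an interval. A partition of unity gives a continuous section of $\Pi:F\to\Pi(F)$, and $F$ deformation retracts onto it along the orbits.
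\end{proof}

\subsection{Proof of theorem \ref{tcomplete}}

The reverse of an analytic preorder is again one. So it suffices to construct a family with $\xi\,\mathcal R\,\zeta\iff\G_\zeta\prec\G_\xi$. By \cite[theorem 2.4]{LR}, there is a set $\mathcal S$ of triples $(u,v,s)\in\{0,1\}^k\times\{0,1\}^k\times\N^k$, $k\geq0$, closed under initial segments, such that:
\begin{itemize}
\item[(a)] $\xi\,\mathcal R\,\zeta$ if and only if some $\alpha\in\N^\N$ satisfies $(\xi|_k,\zeta|_k,\alpha|_k)\in\mathcal S$ for all $k$;
\item[(b)] $(u,u,s)\in\mathcal S$ for all $u,s$ of equal length;
\item[(c)] if $(u,v,s)\in\mathcal S$ and $(v,w,s')\in\mathcal S$, then $(u,w,s+s')\in\mathcal S$.
\end{itemize}
As in \cite{LR}, let $T_\xi$ be the tree of the nodes $(u,s)$, of any length $k$, with $(u,\xi|_k,s)\in\mathcal S$. Put $\G_\xi=\G_{T_\xi}$. These metrics are globally hyperbolic and have stable causal structure. On a compact set, $\G_\xi$ depends on finitely many digits of $\xi$, so the family is continuous.

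Suppose that $\xi\,\mathcal R\,\zeta$, and take $\alpha$ as in (a). By (c), $T_\xi+\alpha\subset T_\zeta$. So the pull-back of $\G_\zeta$ by $(t,x)\mapsto(t,\varphi_\alpha(x))$ satisfies the hypotheses of lemma \ref{lmax} for $T_\xi$, with $\h'=\frac19\varphi_\alpha^*\h$. Hence $\G_\zeta\prec\G_\xi$.

Conversely, let $\Phi$ be a causal mapping from $\G_\zeta$ to $\G_\xi$. By (b), the nodes $(\xi|_k,0)$ belong to $T_\xi$. Thus the sets $\R\times U_{(\xi|_k,0)}$, $k\geq1$, form a decreasing sequence of connected future sets of $\G_\xi$. Their inverse images $F_k$ form such a sequence for $\G_\zeta$.

By lemma \ref{lfuture}, $\Pi(F_k)=\hat U_{\nu_k}$ for some $\nu_k\in T_\zeta$, and the first Betti number of $U_{\nu_k}$ is $c(\xi|_k)$. As $c$ is injective, $\nu_k=(\xi|_k,s^k)$ for some $s^k\in\N^k$. As the sets $\hat U_{\nu_k}$ decrease, each $s^{k+1}$ extends $s^k$. Their union $\alpha$ satisfies $(\xi|_k,\zeta|_k,\alpha|_k)\in\mathcal S$ for all $k$, and (a) gives $\xi\,\mathcal R\,\zeta$. \qed

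\end{document}
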